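# The sets where lip f and Lip f are infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Buczolich, Hanson, Rmoutil and Zürcher that every $F_{\sigma\delta}$ subset of $\mathbb R$ is the set where $\operatorname{lip}f=\infty$ for some continuous function $f$. More generally, we characterize all pairs $(\{\operatorname{lip}f=\infty\},\{\operatorname{Lip}f=\infty\})$, both for continuous and for continuous monotone functions on $\mathbb R$. In $\mathbb R^d$, $d\ge2$, the analogue of the conjecture holds for sets of zero length but fails for a countable union of lines.

## 1. Introduction

Balls $B(x,r)$ are closed and Euclidean, and $|E|$ is the Lebesgue measure of $E\subset\mathbb R$. For continuous $f:\mathbb R^d\to\mathbb R$ put
$$q_f(x,r)=\frac1r\max_{y\in B(x,r)}|f(y)-f(x)|,$$
$$\operatorname{lip}f(x)=\liminf_{r\searrow0}q_f(x,r),\qquad \operatorname{Lip}f(x)=\limsup_{r\searrow0}q_f(x,r).$$
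Write $l_f^\infty=\{\operatorname{lip}f=\infty\}$ and $L_f^\infty=\{\operatorname{Lip}f=\infty\}$. The functions $q_f(\cdot,r)$ are continuous, and
$$l_f^\infty=\bigcap_k\bigcup_n\bigcap_{r<1/n}\{q_f(\cdot,r)\ge k\},\qquad L_f^\infty=\bigcap_k\bigcup_{r<1/k}\{q_f(\cdot,r)>k\}.$$
Hence $l_f^\infty$ is $F_{\sigma\delta}$ and $L_f^\infty$ is $G_\delta$ (see [2], and [4] for metric spaces).

### Previous results

On the real line the following is known.

* Buczolich, Hanson, Rmoutil and Zürcher [2] showed that every $F_\sigma$ set equals $l_f^\infty$ for some continuous $f$, and that every $G_\delta$ set equals $l_f^\infty=L_f^\infty$ for some continuous $f$. They conjectured that every $F_{\sigma\delta}$ set is of the form $l_f^\infty$.
* Rmoutil and Zürcher [5] proved the conjecture for $F_{\sigma\delta}$ sets of **measure zero**. Their function is nondecreasing and absolutely continuous, with derivative $+\infty$ on the set. They restate the general case as a conjecture.
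* Balogh and Csörnyei [1] showed that if $l_f^\infty$ is countable, then $f$ is differentiable on a set of positive measure in every interval.
* Hanson [3] characterized $L_f^\infty$ **when $l_f^\infty=\emptyset$**. The possible sets are the $G_\delta$ sets whose complement has positive measure in every interval. For monotone $f$ they are the null $G_\delta$ sets.

To my knowledge, these are the strongest previous results on the problem.

### New results

**Theorem A.** *Let $A,G\subset\mathbb R$. There is a continuous $f:\mathbb R\to\mathbb R$ with $l_f^\infty=A$ and $L_f^\infty=G$ if and only if $A$ is $F_{\sigma\delta}$, $G$ is $G_\delta$, $A\subset G$, and*
$$\text{for every nonempty open interval } I,\quad A\cap I\text{ is uncountable or }|I\setminus G|>0.\tag{$*$}$$

**Corollary B (the conjecture of [2]).** *A set $A\subset\mathbb R$ equals $l_f^\infty$ for some continuous $f$ if and only if $A$ is $F_{\sigma\delta}$. The function can be chosen differentiable almost everywhere outside $A$.*

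*Proof.* Given an $F_{\sigma\delta}$ set $A$, take a $G_\delta$ set $G\supset A$ with $|G\setminus A|=0$. If $A\cap I$ is countable, then $|G\cap I|=0$, so $(*)$ holds. Apply Theorem A. By Stepanov's theorem, $f$ is differentiable almost everywhere outside $L_f^\infty=G$. ∎

**Theorem C.** *Let $d\ge1$ and $A\subset G\subset N\times\mathbb R^{d-1}$, where $A$ is $F_{\sigma\delta}$, $G$ is $G_\delta$, and $N\subset\mathbb R$ is null. Then there is a continuous $f:\mathbb R^d\to\mathbb R$ with $l_f^\infty=A$ and $L_f^\infty=G$. Moreover, $f$ is strictly increasing and absolutely continuous on every line parallel to $e_1$, and $\partial_1f=+\infty$ on $A$.*

Monotone functions are differentiable almost everywhere. So the case $d=1$ shows that the pairs $(l_f^\infty,L_f^\infty)$ of continuous monotone functions are exactly the pairs $A\subset G$ with $A$ an $F_{\sigma\delta}$ set and $G$ a null $G_\delta$ set.

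Taking $G=N\times\mathbb R^{d-1}$ with $N$ a null $G_\delta$ set shows that every $F_{\sigma\delta}$ set in $\mathbb R^d$ with a null orthogonal projection onto some line is of the form $l_f^\infty$. This covers all $F_{\sigma\delta}$ sets of zero length (one-dimensional Hausdorff measure). The next theorem shows that "zero" cannot be replaced by "$\sigma$-finite".

**Theorem D.** *Let $d\ge2$, and let $\Gamma$ be the union of all axis-parallel lines through points of $\mathbb Q^d$. If $f:\mathbb R^d\to\mathbb R$ is continuous and $\operatorname{Lip}f=\infty$ on $\Gamma$, then $l_f^\infty$ cannot be covered by countably many hyperplanes. In particular, the $F_\sigma$ set $\Gamma$ is not $l_f^\infty$ for any continuous $f$.*

Thus even the $F_\sigma$ theorem of [2] fails in every dimension $d\ge2$. The union of the lines of $\Gamma$ in any one direction is of the form $l_f^\infty$, by Theorem C. So for $d\ge2$ the sets $l_f^\infty$ are not closed under finite unions. We do not characterize them in these dimensions.

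### Method and credit

We encode $A$ by continuous functions $w_n$ that tend to infinity exactly on $A$. We then build approximations $f_n$ whose slope is comparable to $w_n$ on an open set $U_n$. Zigzags raise the slope. To lower it, we move the excess variation onto compact sets on which the function is never changed again. These compact sets lie either inside $A$ or outside $G$, and $(*)$ says that one of the two choices is always available.

Controlling later perturbations by distance functions is used in [2]. Combining zigzags with Lipschitz staircases that grow outside $G$ is Hanson's idea [3]. The use of primitives of indicators of small open sets in Section 4 goes back to Jarník (see [5]). Lemma 1 is a variant of the classical Hahn–Sierpiński theorem on convergence sets, and Lemma 4 is a rising sun argument. We prove all of these in the form needed.

We write $\operatorname{osc}(f,E)=\operatorname{diam}f(E)$ and often use
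$$\operatorname{osc}(f,E)\le 2r\,q_f(x,r)\qquad\text{for }E\subset B(x,r).\tag{1}$$

## 2. An approximation scheme

In Sections 2–4, $A\subset G\subset\mathbb R^d$, the set $A$ is $F_{\sigma\delta}$, and $G=\bigcap_nG_n$ with open sets $\mathbb R^d=G_0\supset G_1\supset\cdots$.

**Lemma 1.** *There are $C^\infty$ functions $w_n:\mathbb R^d\to[1,\infty)$, $n\ge0$, with $w_0=1$, such that $\limsup_n w_n(x)=\infty$ for every $x$, and $w_n(x)\to\infty$ if and only if $x\in A$.*

*Proof.* Write $\mathbb R^d\setminus A=\bigcup_{k\ge1}\bigcap_{l\ge1}O_{k,l}$ with open sets $O_{k,l}\supset O_{k,l+1}$. Using a compact exhaustion of $O_{k,l}$, choose smooth functions $u_{k,l,j}:\mathbb R^d\to[0,1]$, $j\ge1$, compactly supported in $O_{k,l}$, such that at each point of $O_{k,l}$ at least one equals $1$ and only finitely many are nonzero. Zero functions are allowed.

Enumerate all triples without repetition as $(k_i,l_i,j_i)$, $i\ge1$, and let $u_i$ be the corresponding function. Put
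$$w_{2i}=i+1\quad(i\ge0),\qquad w_{2i-1}=k_i+i(1-u_i)\quad(i\ge1).$$
The even terms give $\limsup_n w_n=\infty$ everywhere.

If $x\notin A$, then $x\in\bigcap_lO_{k,l}$ for some $k$. Hence $w_{2i-1}(x)=k$ for infinitely many $i$.

If $x\in A$, then for each $k$ the point $x$ lies in only finitely many $O_{k,l}$. Given $C$, there are therefore only finitely many $i$ with $k_i\le C$ and $u_i(x)\ne0$. Every other $i>C$ has $w_{2i-1}(x)>C$. ∎

Fix these functions and put $m_n=\min(w_n,w_{n+1})$.

**Proposition 2.** *Let $\mathbb R^d=U_0\supset U_1\supset\cdots$ be open sets with $U_n\subset G_n$. Let $f_n:\mathbb R^d\to\mathbb R$ be continuous and $\rho_n:\mathbb R^d\to[0,1]$ be $1$-Lipschitz. Assume the following for all $n\ge0$.*

* **(S1)** *$\{\rho_n>0\}=U_n$, $\ \rho_{n+1}\le\rho_n/2$, and $|f_{n+1}-f_n|\le\rho_n$.*
* **(S2)** *If $x\in U_n$, then $w_n(x)/4\le q_{f_n}(x,\rho_n(x))\le3w_n(x)$.*
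* **(S3)** *If $x\in U_n$ and $0<r\le\rho_n(x)$, then $q_{f_{n+1}}(x,r)\ge m_n(x)/48$.*
* **(S4)** *If $x\in U_n\setminus U_{n+1}$, then either $x\in A$ and $\operatorname{lip}f_{n+1}(x)=\infty$, or $x\notin G$ and $\operatorname{Lip}f_{n+1}(x)<\infty$.*

*Then $f_n$ converges uniformly to a continuous function $f$ with $l_f^\infty=A$ and $L_f^\infty=G$.*

*Proof.* By (S1), the sequence converges uniformly and $|f-f_n|\le2\rho_n$. Suppose $r>0$, $r\ge\rho_n(x)$ and $y\in B(x,r)$. Then $\rho_n(y)\le2r$, so
$$\big|(f(y)-f(x))-(f_n(y)-f_n(x))\big|\le6r.\tag{2}$$
Consequently
$$|q_f(x,r)-q_{f_n}(x,r)|\le6\qquad\text{whenever }r>0\text{ and }r\ge\rho_n(x).\tag{3}$$

First let $x\in U_n\setminus U_{n+1}$ for some $n$. Then $\rho_{n+1}(x)=0$, so (3) with index $n+1$ holds for all $r>0$. By (S4), either $x\in A\subset G$ and $\operatorname{lip}f(x)=\operatorname{Lip}f(x)=\infty$, or $x\notin G$ and both quantities are finite.

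Now let $x\in\bigcap_nU_n$. Then $x\in G$, and the positive numbers $\rho_n(x)$ decrease to $0$. By (S2) and (3),
$$w_n(x)/4-6\le q_f(x,\rho_n(x))\le3w_n(x)+6.$$
By Lemma 1, $\operatorname{Lip}f(x)=\infty$, and $\operatorname{lip}f(x)<\infty$ if $x\notin A$. By (S3) and (3),
$$q_f(x,r)\ge m_n(x)/48-6\qquad\text{for }\rho_{n+1}(x)\le r\le\rho_n(x).$$
If $x\in A$, then $m_n(x)\to\infty$, so $\operatorname{lip}f(x)=\infty$. ∎

**Choice of $\rho_n$.** Both constructions below choose $\rho_n$ in the same way. Put $\rho_{-1}=1$. Given $U_n$, take a cover $\mathcal V$ of $U_n$ by bounded open subsets of $U_n$, each so small that
$$\sup_Vw_i\le2\inf_Vw_i\qquad(V\in\mathcal V,\ i=n,n+1).\tag{4}$$
With the convention $\sup\emptyset=0$, define
$$\rho_n(x)=\tfrac12\sup_{V\in\mathcal V}\min\{\rho_{n-1}(x),\operatorname{dist}(x,\mathbb R^d\setminus V)\}.\tag{5}$$
This function is $1$-Lipschitz, is positive exactly on $U_n$, and is at most $\rho_{n-1}/2$. For each $x\in U_n$, the ball
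$$B_n(x):=B(x,\rho_n(x))$$
lies in a member of $\mathcal V$.

## 3. Sufficiency in Theorem A

Let $d=1$ and assume $(*)$.

**Lemma 3.** *For every interval $I=[a,b]$, $a<b$, there are a compact set $K_I\subset(a,b)$ and a continuous nondecreasing function $\varphi_I:\mathbb R\to[0,1]$, locally constant off $K_I$, with $\varphi_I(a)=0$ and $\varphi_I(b)=1$, of one of the following types:*

1. *$K_I\subset A$, and $\operatorname{lip}\varphi_I=\infty$ at every point of $K_I$;*
2. *$K_I\cap G=\emptyset$, and $\varphi_I$ is Lipschitz.*

*Proof.* If $|I\setminus G|>0$, choose a compact $K_I\subset(a,b)\setminus G$ of positive measure. Then $\varphi_I(x)=|K_I\cap(-\infty,x]|/|K_I|$ is of type 2.

Otherwise $A\cap(a,b)$ is an uncountable Borel set, by $(*)$. By the perfect set theorem, it contains a nonempty compact perfect set $P$. For the binary words $\sigma$ of each length $n\ge0$, choose inductively compact intervals $J_\sigma$ whose interiors meet $P$, such that $|J_\sigma|\le4^{-n}$ and $J_{\sigma0},J_{\sigma1}$ are disjoint subintervals of $J_\sigma$.

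The resulting Cantor set $K_I$ lies in $P$. It carries a nonatomic probability measure $\mu$ with $\mu(J_\sigma)=2^{-n}$ for words of length $n$. Put $\varphi_I(x)=\mu((-\infty,x])$. If $x\in K_I$ and $4^{-n}\le r<4^{1-n}$, then $\mu(B(x,r))\ge2^{-n}$. By (1), $q_{\varphi_I}(x,r)\ge2^n/8$. So $\varphi_I$ is of type 1. ∎

We construct $U_n$ and $f_n$ inductively with the following additional property.

> **(H$_n$)** For each $z\in U_n$, the function $f_n$ is affine on a left neighbourhood and on a right neighbourhood of $z$. Both slopes have absolute value in $[w_n(z)/2,\,w_n(z)]$.

Start with $U_0=\mathbb R$ and $f_0(x)=x$. Suppose $U_n$ and $f_n$ have been constructed.

**Step 1: the function $\rho_n$, and (S2).** For each $z\in U_n$ choose a bounded open interval $V_z\subset U_n$ containing $z$ and satisfying (4), such that $f_n$ is affine on both components of $V_z\setminus\{z\}$. Define $\rho_n$ by (5) using this cover.

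Let $x\in U_n$. On $B_n(x)$ the function $f_n$ is piecewise affine with at most one corner. By (H$_n$) and (4), its slopes $s$ there satisfy
$$w_n(x)/4\le|s|\le2w_n(x).\tag{6}$$
In particular, for $0<r\le\rho_n(x)$ it is affine on at least one of $[x-r,x]$ and $[x,x+r]$. This gives (S2).

**Step 2: cells.** By (H$_n$), the corners of $f_n$ have no accumulation point in $U_n$. So $U_n$ is the union of a family of nonoverlapping nondegenerate compact intervals, locally finite in $U_n$, on each of which $f_n$ is affine. The function $\rho_n$ has a positive minimum on each of them. After subdividing each into finitely many pieces, we may assume that every interval $Q$ of the family satisfies
$$|Q|\le\min_Q\rho_n,\qquad\operatorname{osc}(f_n,Q)\le\min_Q\rho_n.\tag{7}$$
Call these intervals *cells*, and put $t_Q=\min_Qw_{n+1}$. If $y\in Q$, then $Q\subset B_n(y)$, so (4) gives
$$w_{n+1}(y)/2\le t_Q\le w_{n+1}(y)\qquad(y\in Q).\tag{8}$$

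**Step 3: definition of $f_{n+1}$ and $U_{n+1}$.** Let $Q=[a,b]$ be a cell, and let $s\ne0$ be the slope of $f_n$ on $Q$. Choose an odd integer $\nu$ with $\nu|s|>t_Q$. Divide $Q$ by points $a=c_0<\dots<c_\nu=b$ into $\nu$ equal intervals, called *laps*. Put $y_i=f_n(a)$ for even $i$ and $y_i=f_n(b)$ for odd $i$. On the lap $I=[c_{i-1},c_i]$ define
$$f_{n+1}(x)=y_{i-1}+\operatorname{sgn}(y_i-y_{i-1})\Big(t_Q(x-c_{i-1})+(\nu|s|-t_Q)\,|I|\,\varphi_I(x)\Big).\tag{9}$$
The expression in large parentheses increases from $0$ to $\nu|s||I|=|y_i-y_{i-1}|$. Hence $f_{n+1}$ is continuous on $Q$, and:

* **(a)** $f_{n+1}=f_n$ at the endpoints of $Q$;
* **(b)** $f_{n+1}$ maps each lap of $Q$ onto $f_n(Q)$;
* **(c)** $|f_{n+1}(y)-f_{n+1}(y')|\ge t_Q|y-y'|$ when $y,y'$ lie in the same lap of $Q$.

Outside $U_n$ put $f_{n+1}=f_n$. By (b) and (7), $|f_{n+1}-f_n|\le\rho_n$ everywhere, as (S1) requires. This bound also gives continuity of $f_{n+1}$ at points outside $U_n$. Continuity on $U_n$ follows from (a) and local finiteness.

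Put
$$U_{n+1}=(U_n\cap G_{n+1})\setminus\bigcup_{I\text{ a lap}}K_I.$$
This set is open, because the laps are locally finite in $U_n$. Each $z\in U_{n+1}$ has a left and a right neighbourhood, each lying in a single lap $I$ and missing $K_I$. On each of them $f_{n+1}$ is affine with slope $\pm t_Q$ for a cell $Q\ni z$. So (8) gives (H$_{n+1}$).

**Step 4: proof of (S3).** Let $x\in U_n$ and $0<r\le\rho_n(x)$. Let $J$ be one of $[x-r,x]$, $[x,x+r]$ on which $f_n$ is affine, and let $s$ be its slope. By (6), $|s|\ge m_n(x)/4$.

Cut $J$ at the first and last cell endpoints it contains, if there are any. This gives at most three intervals, each of which is a union of whole cells or is contained in one cell. One of them, $J'$, has length at least $r/3$. There are three cases.

* If $J'$ is a union of cells, then (a) gives $\operatorname{osc}(f_{n+1},J')\ge|s||J'|$.
* If $J'$ lies in a cell $Q$ and contains a lap, then (b) gives $\operatorname{osc}(f_{n+1},J')=|s||Q|\ge|s||J'|$.
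* If $J'$ lies in a cell $Q$ and contains no lap, then it is covered by at most two laps. So (c) gives $\operatorname{osc}(f_{n+1},J')\ge t_Q|J'|/2$. Since $Q$ meets $B_n(x)$, (8) and (4) give $t_Q\ge w_{n+1}(x)/4$.

In every case $\operatorname{osc}(f_{n+1},J')\ge m_n(x)r/24$. Now (1) gives (S3).

**Step 5: proof of (S4).** Let $x\in U_n\setminus U_{n+1}$.

Suppose $x\in K_I$ for a lap $I$ of type 1. Then $x\in A$, and $x$ is interior to $I$. Both summands in the large parentheses of (9) are nondecreasing, so
$$|f_{n+1}(y)-f_{n+1}(x)|\ge(\nu|s|-t_Q)\,|I|\,|\varphi_I(y)-\varphi_I(x)|\qquad(y\in I).$$
The coefficient is positive, so $\operatorname{lip}f_{n+1}(x)=\infty$.

Otherwise, $x\notin G_{n+1}$ or $x$ lies in a set $K_I$ of type 2. In both cases $x\notin G$. The one or two laps containing $x$ cover a neighbourhood of $x$. For each such lap $I$, the function $\varphi_I$ is Lipschitz or is constant near $x$. Hence $\operatorname{Lip}f_{n+1}(x)<\infty$.

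This completes the induction. Proposition 2 gives a continuous $f$ with $l_f^\infty=A$ and $L_f^\infty=G$. ∎

## 4. Proof of Theorem C

We again use Proposition 2, now with the following inductive property.

> **(H$'_n$)** $G\subset U_n$, the function $f_n$ is $C^\infty$ on $U_n$, and $|\nabla f_n-w_ne_1|\le\frac12-2^{-n-1}$ on $U_n$.

Start with $U_0=\mathbb R^d$ and $f_0(x)=x_1$. Given $U_n$ and $f_n$, define $\rho_n$ by (5), using any cover satisfying (4). For $x\in U_n$ we have $|\nabla f_n|\le3w_n(x)$ and $\partial_1f_n\ge w_n(x)/4$ on $B_n(x)$. This gives (S2).

**The perturbation.** Let $(\psi_j)_{j\ge1}$ be a smooth partition of unity on $U_n$ whose supports are compact and locally finite in $U_n$. Put
$$a_j=\psi_j\cdot(w_{n+1}-\partial_1f_n)\in C_c^\infty(U_n).$$
Choose open sets $O_j$ with $N\subset O_j\subset\mathbb R$ and $|O_j|\le\varepsilon_j$. Define
$$h_j(t)=|O_j\cap(-\infty,t)|,\qquad g_j(x)=a_j(x)h_j(x_1).$$
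Then $0\le h_j\le\varepsilon_j$, and $g_j$ is Lipschitz. On each line $\Lambda$ parallel to $e_1$ we have, almost everywhere,
$$\partial_1g_j=a_j\mathbf 1_{O_j}(x_1)+h_j(x_1)\partial_1a_j.$$
Since $a_j$ has compact support in $\{\rho_n>0\}$, we can take $\varepsilon_j>0$ so small that
$$|g_j|\le2^{-j}\rho_n,\qquad\varepsilon_j\|\nabla a_j\|_\infty\le2^{-j-n-2},\qquad\int_\Lambda|\partial_1g_j|\le2^{-j-n}\ \text{ for all such }\Lambda.\tag{10}$$
Set
$$f_{n+1}=f_n+\sum_jg_j,\qquad U_{n+1}=(U_n\cap G_{n+1})\setminus\bigcup_j\{x\in\operatorname{supp}\psi_j:x_1\notin O_j\}.$$

**Verification of the hypotheses.** By (10), $f_{n+1}$ is continuous and (S1) holds. By local finiteness, $U_{n+1}$ is open and $f_{n+1}$ is locally Lipschitz on $U_n$. Since $G\subset N\times\mathbb R^{d-1}$, we have $G\subset U_{n+1}$. So the second alternative of (S4) holds at every point of $U_n\setminus U_{n+1}$.

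Let $\eta(x)=\sum_jh_j(x_1)\nabla a_j(x)$, so that $|\eta|\le2^{-n-2}$. Near a point of $U_{n+1}$, for each $j$ either $a_j$ vanishes or $h_j$ is affine with slope $1$. Thus $f_{n+1}$ is smooth on $U_{n+1}$, and there
$$\nabla f_{n+1}-w_{n+1}e_1=\nabla f_n-(\partial_1f_n)e_1+\eta.$$
The right side has norm at most $|\nabla f_n-w_ne_1|+2^{-n-2}$. This proves (H$'_{n+1}$).

Put $\theta(x)=\sum_j\psi_j(x)\mathbf 1_{O_j}(x_1)\in[0,1]$. For each line $\Lambda$ parallel to $e_1$, almost everywhere on $\Lambda\cap U_n$,
$$\partial_1f_{n+1}=(1-\theta)\partial_1f_n+\theta w_{n+1}+\eta\cdot e_1\ge m_n-\tfrac12\ge\tfrac12m_n.\tag{11}$$
Integrating and using (4), we get
$$\frac{f_{n+1}(x+te_1)-f_{n+1}(x)}t\ge\frac{m_n(x)}4\qquad(x\in U_n,\ 0<|t|\le\rho_n(x)).\tag{12}$$
This implies (S3). By Proposition 2, $f=\lim f_n$ satisfies $l_f^\infty=A$ and $L_f^\infty=G$.

**The remaining assertions.** Let $x\in A$, so that $x\in U_n$ for all $n$. By (12) and (2),
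$$\frac{f(x+te_1)-f(x)}t\ge\frac{m_n(x)}4-6\qquad\text{for }\rho_{n+1}(x)\le|t|\le\rho_n(x).$$
Hence $\partial_1f(x)=+\infty$.

Fix a line $\Lambda$ parallel to $e_1$. The function $f-f_0$ is the sum of all the $g_j$ from all stages. By (10), the series of their derivatives converges absolutely in $L^1(\Lambda)$. So $f$ and all $f_n$ are absolutely continuous on $\Lambda$, and the series may be differentiated termwise almost everywhere. In particular, $\partial_1f_{n+1}=\partial_1f_n$ almost everywhere on $\Lambda\setminus U_n$. With (11), induction gives $\partial_1f_n\ge\frac12$ almost everywhere on $\Lambda$. The same bound then holds for $f$, so $f$ is strictly increasing on $\Lambda$. ∎

## 5. Obstructions

One argument gives both Theorem D and the necessity of $(*)$. The latter is essentially the theorem of Balogh and Csörnyei quoted above; we include a proof for completeness.

Fix a continuous $f:\mathbb R^d\to\mathbb R$. For $M,\delta>0$, call a point $x$ *$(M,\delta)$-steep* if $q_f(x,r)\ge M$ for all $0<r\le\delta$.

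**Lemma 4.** *Suppose $|p'-p|\le\delta$ and $f(p')-f(p)\ge3M\delta$. Let $\gamma:[0,b]\to\mathbb R^d$ parametrize the segment from $p$ to $p'$ by arclength. Put*
$$h(t)=f(\gamma(t))-Mt,\qquad T=\{t\in[0,b]:\gamma(t)\text{ is }(M,\delta)\text{-steep}\}.$$
*Then $h(T)\supset[h(0),h(0)+M\delta]$. In particular, $T$ is uncountable.*

*Proof.* We have $h(b)\ge h(0)+2M\delta$. Given $v\in[h(0),h(0)+M\delta]$, let $t$ be the largest point with $h(t)=v$. Then $t<b$ and $h>v$ on $(t,b]$. For $0<r\le b-t$ this gives $f(\gamma(t+r))-f(\gamma(t))\ge Mr$. For $b-t<r\le\delta$ we have $p'\in B(\gamma(t),r)$ and
$$f(p')-f(\gamma(t))\ge h(b)-v\ge M\delta\ge Mr.$$
Thus $t\in T$. ∎

**Lemma 5.** *Let $W$ be open, $\emptyset\ne S\subset W$, and let $Z_1,Z_2,\dots$ be closed sets. Suppose that for every $x\in S$ and $k\ge1$ there are arbitrarily small $r>0$ such that $B(x,r)$ contains a $(k,r)$-steep point of $S\setminus Z_k$. Then $l_f^\infty$ meets $W\setminus\bigcup_kZ_k$.*

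*Proof.* Fix $z_0\in S$. Inductively choose $r_k>0$ and a $(k,r_k)$-steep point $z_k\in B(z_{k-1},r_k)\cap(S\setminus Z_k)$, subject to
$$B(z_0,2r_1)\subset W,\qquad r_{k+1}\le\min\{r_k/2,\ \operatorname{dist}(z_k,Z_k)/3\}.$$
The points $z_k$ converge to a point $z$ with $|z-z_k|\le2r_{k+1}$ for all $k\ge0$. Hence $z\in W\setminus\bigcup_kZ_k$.

If $4r_{k+1}\le r\le4r_k$, then $B(z_k,r/4)\subset B(z,r)$. By steepness, $f$ has oscillation at least $kr/4$ on the smaller ball. By (1), $q_f(z,r)\ge k/8$. Therefore $\operatorname{lip}f(z)=\infty$. ∎

**Lemma 6.** *If $h:\mathbb R\to\mathbb R$ is continuous, $|E|=0$, and $\operatorname{lip}h<\infty$ on $E$, then $|h(E)|=0$.*

*Proof.* Splitting $E$ into countably many parts, we may assume $\operatorname{lip}h<C$ on $E$. Let $O\supset E$ be open. Each point of $E$ is the centre of an open interval $J\subset O$ with $|h(J)|\le C|J|$. Let $O'$ be the union of these intervals.

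A compact subset of $O'$ is covered by finitely many of them, with no point in more than two. Its image therefore has measure at most $2C|O|$. Exhausting $O'$ by compact sets gives $|h(O')|\le2C|O|$. Finally, $|O|$ can be arbitrarily small. ∎

### Necessity in Theorem A

Let $A=l_f^\infty$ and $G=L_f^\infty$. Clearly $A\subset G$, and the Borel classes were checked in Section 1. Suppose $(*)$ fails for an open interval $I$. Then $|I\setminus G|=0$ and $A\cap I\subset\{\alpha_1,\alpha_2,\dots\}$ for some sequence $(\alpha_k)$. We verify the hypothesis of Lemma 5 with
$$W=I,\qquad S=G\cap I,\qquad Z_k=\{\alpha_k\}.$$

Let $x\in S$ and $k\ge1$. Since $\operatorname{Lip}f(x)=\infty$, there are $y\in I\setminus\{x\}$ arbitrarily close to $x$ with $|f(y)-f(x)|\ge3kr$, where $r=|y-x|$. Apply Lemma 4 to $x$ and $y$ in the appropriate order, with $M=k$ and $\delta=r$. Extend $\gamma$ affinely to $\mathbb R$, and extend $h$ by the same formula.

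Then $\operatorname{lip}h\le(\operatorname{lip}f)\circ\gamma+k$, which is finite at all but countably many points of $T$. If $T$ were null, Lemma 6 would make $h(T)$ null, contrary to Lemma 4. So $\gamma(T)$ is a non-null subset of $I\cap B(x,r)$ consisting of $(k,r)$-steep points. It therefore meets $S\setminus\{\alpha_k\}$.

Lemma 5 now gives a point of $A\cap I$ different from every $\alpha_k$, a contradiction. This completes the proof of Theorem A. ∎

### Proof of Theorem D

Let $Z_1,Z_2,\dots$ be affine hyperplanes. We verify the hypothesis of Lemma 5 with $W=\mathbb R^d$ and $S=\Gamma$.

Let $x\in\Gamma$ and $k\ge1$. There are $y\ne x$ arbitrarily close to $x$ with $|f(y)-f(x)|>6dk|y-x|$. Put $r=2|y-x|$. For $p,p'\in\mathbb R^d$ consider the axis-parallel path from $p$ to $p'$ with vertices
$$v_i=(p'_1,\dots,p'_i,p_{i+1},\dots,p_d),\qquad0\le i\le d.$$
The conditions
$$|v_i-x|<r\ \ (0\le i\le d),\qquad|p'-p|<r,\qquad|f(p')-f(p)|>3dkr$$
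define an open set of pairs $(p,p')\in\mathbb R^{2d}$, and this set contains $(x,y)$.

Each $v_i$ is a surjective linear function of $(p,p')$. So the pairs for which some vertex lies in $Z_k$ form a finite union of hyperplanes in $\mathbb R^{2d}$. We can therefore choose $p,p'\in\mathbb Q^d$ satisfying the conditions, with no vertex in $Z_k$.

Some edge $[v_{i-1},v_i]$ satisfies $|f(v_i)-f(v_{i-1})|>3kr$. This edge has length less than $r$, lies in $\Gamma\cap B(x,r)$, and meets $Z_k$ in at most one point. By Lemma 4 it contains uncountably many $(k,r)$-steep points, so one of them lies outside $Z_k$.

Lemma 5 gives $l_f^\infty\not\subset\bigcup_kZ_k$, which is the first assertion. Since $d\ge2$, the set $\Gamma$ is itself covered by countably many hyperplanes. If $l_f^\infty=\Gamma$, then $\operatorname{Lip}f=\infty$ on $\Gamma$, and the first assertion is contradicted. ∎
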